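\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tcyl}{\cT^{\mathrm{cyl}}}
\newcommand{\Tfp}{\cT^{\mathrm{fp}}}
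\newcommand{\Tpol}{\cT^{\mathrm{pol}}}
\newcommand{\Pfp}{\mathcal{P}_{\mathrm{fpsss}}}
\newcommand{\Pvf}{\mathcal{P}_{\mathrm{vf}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Optimal minimax bounds for time averages of 3D NSE]{Optimal minimax formula for time averages of Leray-Hopf solutions of the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest long-time average of an observable, among the Leray-Hopf solutions of the three-dimensional Navier-Stokes equations, is attained and equals the value of a minimax problem over single points of the phase space. Bronzi, Mondaini, and Rosa (2026) obtained a two-point formula for ensemble averages of weakly continuous observables and left the case of time averages open. Our observables need only be upper semicontinuous in the $H^1$ norm, with sub-quadratic growth from above. Our auxiliary functionals depend on finitely many modes and, monotonically, on the kinetic energy. The main tool is a superposition principle that characterizes the Vishik-Fursikov stationary statistical solutions by a Liouville inequality. We also give a one-point formula for Foias-Prodi solutions, identify the minimax value of the dissipation rate with the maximal total (viscous plus anomalous) dissipation, and construct finite-dimensional semidefinite programs whose values converge to the optimal bound.
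\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantities that describe a turbulent flow in statistical equilibrium are usually measured as long-time averages along a single solution. A general way of bounding them without solving the equation $\bu_t=\bF(\bu)$ is to use an auxiliary functional $\Psi$ \cite{CGHP}. The derivative of $\Psi$ along the flow, $\cL\Psi=\dual{\bF,\bD\Psi}$, has zero average on bounded trajectories, so the average of an observable $\phi$ cannot exceed the supremum of $\phi+\cL\Psi$ over the phase space. Tobasco, Goluskin, and Doering \cite{TGD} proved that, for ordinary differential equations, optimizing over $\Psi$ gives exactly the largest time average. Rosa and Temam \cite{RT} proved the same for the two-dimensional Navier-Stokes equations (NSE). For time averages in three dimensions they obtained an upper bound, but not its optimality.

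The best result we know in three dimensions is due to Bronzi, Mondaini, and Rosa \cite[Theorem 5.1]{BMR}. In the notation of Section \ref{secsetting}, it states that
\begin{equation}\label{bmr}
\max_{\mu\in\Pfp(B)}\int\phi\rd\mu=\inf_{\Psi\in\Tcyl}\ \max_{\bu_1,\bu_2,\theta_1,\theta_2}\ \sum_{i=1}^2\theta_i\{\phi(\bu_i)+\cL\Psi(\bu_i)\}.
\end{equation}
Here $B$ is weakly compact in $H$, and $\mu$ ranges over the Foias-Prodi stationary statistical solutions carried by $B$. The functional $\Psi$ is cylindrical, and $\theta_1\delta_{\bu_1}+\theta_2\delta_{\bu_2}$ is a probability measure on one energy shell subject to a dissipation constraint. The observable is weakly continuous in $V$, with $|\phi(\bu)|\le C(1+\|\nabla\bu\|_{L^2}^{2-\delta})$ for some $\delta>0$. The value \eqref{bmr} bounds the time averages, but no solution of the NSE is known to attain it. An optimal formula for time averages is posed as an open problem in \cite[Section 6.2]{BMR}.

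Our aim is to prove such a formula, namely
\begin{equation}\label{intro}
\max_{\bu(\cdot)}\ \limsup_{T\to\infty}\frac1T\int_0^T\phi(\bu(t))\rd t
=\max_{\mu\in\Pvf(B)}\int\phi\rd\mu
=\inf_{\Psi\in\cT}\ \sup_{\bu\in B\cap V}\{\phi(\bu)+\cL\Psi(\bu)\}.
\end{equation}
The first maximum is over the Leray-Hopf solutions that stay in $B$, and the second is over the Vishik-Fursikov stationary statistical solutions. The class $\cT$ consists of the $C^1$ functions of finitely many modes and of the energy $\|\bu\|_{L^2}^2$ that are nondecreasing in the energy.

Compared with \eqref{bmr}, the bound is never larger, it is attained by an individual solution, and it involves one point instead of two. It also needs no weak continuity. It holds for every $\phi$ that is upper semicontinuous in the norm of $V$ and bounded above by $o(\|\nabla\bu\|_{L^2}^2)$. This covers $\|\nabla\bu\|_{L^2}^p$ for all $0<p<2$, as well as the fraction of time during which the enstrophy is at least a given level.

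The proof of \eqref{intro} closes the following circle of inequalities:
\begin{align*}
\inf_\Psi\sup_\bu\{\phi+\cL\Psi\}
&\le\int\bar\phi(\bu,z)\rd\eta(\bu,z)&&\text{\scriptsize(separation and compactness)}\\
&=\int\phi\rd\mu,\quad\mu\in\Pvf(B)&&\text{\scriptsize(superposition principle)}\\
&=\lim_{T\to\infty}\frac1T\int_0^T\phi(\bu(t))\rd t&&\text{\scriptsize(ergodic theorem)}\\
&\le\inf_\Psi\sup_\bu\{\phi+\cL\Psi\}.&&\text{\scriptsize(energy inequality)}
\end{align*}
In the first line, $z\ge\|\nabla\bu\|_{L^2}^2$ is an extra variable that records the enstrophy lost in weak limits, and $\bar\phi$ is an upper envelope of $\phi$.

The second line is the main step. The measure $\eta$ satisfies only an Eulerian inequality, and we must produce from it trajectories that each satisfy the energy inequality. To do so, we treat the energy as an independent coordinate. The inequality then becomes a continuity equation with an additional flux that points towards lower energies, and its characteristics converge to Leray-Hopf solutions. A convexity argument along these solutions shows that $z=\|\nabla\bu\|_{L^2}^2$ almost surely, which is why weak continuity is not needed.

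We prove four further results.
\begin{enumerate}
\item The left hand side of \eqref{bmr} is itself given by a one-point formula, for a larger class of observables (Theorem \ref{thmfp}).
\item For $\phi=\nu\|\nabla\bu\|_{L^2}^2$ on a ball, the minimax value is exactly the largest mean total dissipation, viscous plus anomalous (Theorem \ref{thmquad}).
\item With cylindrical functionals alone, the one-point formula is false, for every domain and every force (Proposition \ref{propcyl}). This decides the upper one of the two comparisons left open in \cite[Section 6.4]{BMR}.
\item For polynomial observables on smooth domains, \eqref{intro} is the limit of finite-dimensional semidefinite programs, each of which is a rigorous bound for the full equations (Theorem \ref{thmsos}).
\end{enumerate}
We do not prove that every Foias-Prodi solution is a Vishik-Fursikov solution, nor that the anomalous dissipation vanishes; see Section \ref{secconcl}.

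Several ingredients come from earlier work. Functionals of finitely many modes and of the remaining energy, monotone in the latter, were introduced by Goulart and Chernyshenko \cite{GC} to prove global stability; see also \cite{CGHP,FGC}. The finite-dimensional reduction in Section \ref{secsos} is a variant of theirs. What we add is that this class of functionals loses nothing.

Our superposition argument follows the smoothing scheme of \cite[Chapter 8]{AGS} and its version in $\RR^\NN$ by Ambrosio and Trevisan \cite{AT}. Continuity equations with singular flux in $\RR^d$ are studied by Almi, Rossi, and Savar\'e \cite{ARS}. Invariant measures on Leray-Hopf trajectories and their ergodic theory are due to Foias, Rosa, and Temam \cite{FRT15,FRT19}. In \cite{FRT13}, they characterized Vishik-Fursikov solutions as limits of convex combinations of individual solutions, whereas our characterization does not refer to solutions. Convergence of sum-of-squares bounds is known for ordinary differential equations \cite{LFFHC}, and the absence of a relaxation gap is known for some well-posed parabolic problems; see \cite{LFFHK} and its references.

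Section \ref{secsetting} fixes the framework, and Section \ref{secbackground} states three classical theorems. Section \ref{secprelim} contains the superposition and duality arguments. The main results are proved in Section \ref{secmain}, and Section \ref{secconcl} discusses what remains open.

\section{Mathematical setting}\label{secsetting}

\subsection{The three-dimensional Navier-Stokes equations}

We use the standard framework of \cite{FMRT,Temam}. Let $\Omega\subset\RR^3$ be a bounded domain. No regularity of $\partial\Omega$ is assumed, except in Section \ref{secsos}. Let $H$ and $V$ be the closures in $L^2(\Omega)^3$ and $H^1_0(\Omega)^3$ of the smooth, compactly supported, divergence-free fields. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, $\|\bu\|=|\nabla\bu|$ for the norm of $V$, and $\dual{\cdot,\cdot}$ for the pairing of $V'$ with $V$. A subscript $\mathrm w$ indicates the weak topology of $H$. The spaces $H$ and $H_{\mathrm w}$ have the same Borel sets, and Borel subsets of $V$ are Borel in $H$.

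Let $\bw_j\in V$ be the Stokes eigenfunctions, orthonormal in $H$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Set $u_j=(\bu,\bw_j)$. Let $P_m$ be the projector onto the first $m$ eigenfunctions, and let $Q_m=I-P_m$.

Fix $\nu>0$ and a time-independent force $\bff\in V'$. Define $\bF:V\to V'$ by
\[
\dual{\bF(\bu),\bv}=\dual{\bff,\bv}-\nu(\nabla\bu,\nabla\bv)-b(\bu,\bu,\bv),\qquad b(\bu,\bv,\bw)=((\bu\cdot\nabla)\bv,\bw),
\]
and put $F_j(\bu)=\dual{\bF(\bu),\bw_j}$. We have $b(\bu,\bu,\bv)=-\int_\Omega\bu\otimes\bu:\nabla\bv$, and Ladyzhenskaya's inequality gives
\begin{equation}\label{Fbound}
\|\bF(\bu)\|_{V'}\le\|\bff\|_{V'}+\nu\|\bu\|+c|\bu|^{1/2}\|\bu\|^{3/2}.
\end{equation}
Moreover, $\dual{\bF(\bu),\bu}=-\ell(\bu)$, where
\begin{equation}\label{ell}
\ell(\bu)=\nu\|\bu\|^2-\dual{\bff,\bu}\ge\frac\nu2\|\bu\|^2-\frac1{2\nu}\|\bff\|_{V'}^2 .
\end{equation}

\begin{definition}
A \textbf{Leray-Hopf solution} is a function $\bu\in C([0,\infty);H_{\mathrm w})\cap L^2_{\mathrm{loc}}([0,\infty);V)$ such that
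\begin{equation}\label{weakeq}
\bu(t)=\bu(0)+\int_0^t\bF(\bu(\tau))\rd\tau\quad\text{in }V',\qquad t\ge0,
\end{equation}
and such that, for $s=0$ and for almost every $s>0$,
\begin{equation}\label{energy}
|\bu(t)|^2+2\int_s^t\ell(\bu(\tau))\rd\tau\le|\bu(s)|^2\qquad\text{for all }t\ge s.
\end{equation}
\end{definition}

Throughout, $B$ is a weakly compact subset of $H$, and $\cU(B)$ is the set of Leray-Hopf solutions with values in $B$. Let $r_0=\|\bff\|_{V'}/(\nu\lambda_1^{1/2})$. The closed ball $B_H(r)$ is positively invariant for $r\ge r_0$ and absorbing for $r>r_0$. There is a steady solution $\bU\in V\cap B_H(r_0)$, $\bF(\bU)=0$.

\begin{definition}
A function $\phi:B\cap V\to\RR$ is \textbf{admissible} if it is upper semicontinuous for the norm of $V$ and if, for every $\varepsilon>0$, there is $C_\varepsilon$ such that
\begin{equation}\label{growth}
\phi(\bu)\le C_\varepsilon+\varepsilon\|\bu\|^2\qquad\text{on }B\cap V.
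\end{equation}
\end{definition}

Every observable allowed in \eqref{bmr} is admissible. No lower bound is imposed, so averages may equal $-\infty$. The supremum of the empty set is $-\infty$.

\subsection{Test functionals}

\begin{definition}
The class $\cT$ consists of the functionals
\[
\Psi(\bu)=\psi(\pi(\bu)),\qquad\pi(\bu)=\big((\bu,\bv_1),\dots,(\bu,\bv_m),|\bu|^2\big),
\]
where $m\in\NN$, $\bv_1,\dots,\bv_m\in V$, and $\psi=\psi(a,e)\in C^1(\RR^m\times\RR)$ satisfies $\partial_e\psi\ge0$.
\end{definition}

We regard $\Psi$ as given together with such a representation. For $\bu\in V$, the gradient $\bD\Psi(\bu)$ lies in $V$, and we set
\begin{equation}\label{defL}
\cL\Psi(\bu)=\dual{\bF(\bu),\bD\Psi(\bu)}=\sum_{j=1}^m\partial_j\psi\,\dual{\bF(\bu),\bv_j}-2\,\partial_e\psi\,\ell(\bu),
\end{equation}
with the derivatives of $\psi$ evaluated at $\pi(\bu)$. By \eqref{Fbound}, $|\cL\Psi(\bu)|\le C(1+\|\bu\|^2)$ on $B\cap V$. When $\bv_j=\bw_j$, we write $\pi_m$ for $\pi$.

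We use three convex subcones of $\cT$.
\begin{itemize}
\item $\Tcyl$: the function $\psi$ does not depend on $e$. In \cite{BMR}, $\psi$ has compact support, which makes no difference on the bounded set $B$.
\item $\Tfp$: the functionals $\Psi_0(\bu)+\chi(|\bu|^2)$, with $\Psi_0\in\Tcyl$, $\chi\in C^1(\RR)$, and $\chi'\ge0$.
\item $\Tpol$: the functionals $\psi\circ\pi_m$, where $\psi$ is a polynomial and $\partial_e\psi$ is a sum of squares of polynomials.
\end{itemize}
For a convex cone $\cC\subset\cT$, define
\[
M_\cC(\phi)=\inf_{\Psi\in\cC}\ \sup_{\bu\in B\cap V}\{\phi(\bu)+\cL\Psi(\bu)\}.
\]

\subsection{Stationary statistical solutions}

Let $\mu$ be a Borel probability measure carried by $B$. It has \textbf{finite mean enstrophy} if $\int\|\bu\|^2\rd\mu<\infty$, where $\|\bu\|=\infty$ outside $V$.

It is a \textbf{Foias-Prodi stationary statistical solution} \cite{FMRT,BMR}, written $\mu\in\Pfp(B)$, if it has finite mean enstrophy, $\int\cL\Psi_0\rd\mu=0$ for all $\Psi_0\in\Tcyl$, and $\int\chi'(|\bu|^2)\ell(\bu)\rd\mu\le0$ for all nondecreasing $\chi\in C^1$. The last two conditions together say that
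\begin{equation}\label{fpineq}
\int\cL\Psi\rd\mu\ge0\qquad\text{for all }\Psi\in\Tfp.
\end{equation}

It is a \textbf{Vishik-Fursikov stationary statistical solution} \cite{FRT19}, written $\mu\in\Pvf(B)$, if it is the law of $\bu(0)$ under a Borel probability measure $\rho$ on $C([0,\infty);B_{\mathrm w})$ that is carried by $\cU(B)$ and is invariant under the translations $\bu(\cdot)\mapsto\bu(\cdot+t)$, $t\ge0$.

\section{Background results}\label{secbackground}

The first result is the stationary case of \cite[Proposition 8.1.8]{AGS}.

\begin{theorem}[Invariant densities]\label{thmflow}
Let $p$ be a smooth probability density on $\RR^N$, and let $v$ be a smooth vector field with $\dv(pv)=0$ and $\int|v|p\rd y<\infty$. Then the solution of $\dot y=v(y)$ exists for all $t\ge0$ for $p\rd y$-almost every initial point, and the flow preserves $p\rd y$.
\end{theorem}

The second can be found in \cite[Section 1.2]{Krengel}.

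\begin{theorem}[Birkhoff]\label{thmbirkhoff}
Let $\{\sigma_t\}_{t\ge0}$ be a continuous semiflow on a Polish space that preserves a Borel probability measure $\rho$, and let $\Phi\in L^1(\rho)$. Then $\Phi^*=\lim_{T\to\infty}T^{-1}\int_0^T\Phi\circ\sigma_t\rd t$ exists $\rho$-almost everywhere, and $\int\Phi^*\rd\rho=\int\Phi\rd\rho$.
\end{theorem}

The third, from \cite{Putinar}, is needed only in Section \ref{secsos}.

\begin{theorem}[Putinar]\label{thmputinar}
Let $p_1,\dots,p_n$ be real polynomials on $\RR^N$, one of which has the form $R-|y|^2$. Every polynomial that is strictly positive on $\{p_1\ge0,\dots,p_n\ge0\}$ can be written as $s_0+\sum_is_ip_i$, where each $s_i$ is a sum of squares of polynomials.
\end{theorem}

\section{Preliminaries}\label{secprelim}

\subsection{Test functionals along solutions}

\begin{lemma}\label{lemchain}
Let $\Psi=\psi\circ\pi$ with $\psi\in C^1(\RR^{m+1})$. Suppose that $\partial_e\psi\ge0$ on the closed convex hull $D$ of $\pi(B)$, as is the case when $\Psi\in\cT$. Then
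\begin{equation}\label{chain}
\int_0^T\cL\Psi(\bu(t))\rd t\ge-2\max_D|\psi|\qquad\text{for all }\bu\in\cU(B),\ T>0.
\end{equation}
Every $\mu\in\Pvf(B)$ has finite mean enstrophy and satisfies $\int\cL\Psi\rd\mu\ge0$. In particular, $\Pvf(B)\subset\Pfp(B)$.
\end{lemma}

\begin{proof}
Let $y(t)=\pi(\bu(t))$ and
\[
h(t)=\big(\dual{\bF(\bu(t)),\bv_1},\dots,\dual{\bF(\bu(t)),\bv_m},-2\ell(\bu(t))\big).
\]
Denote by $y^\delta(t)$ and $h^\delta(t)$ their averages over $[t,t+\delta]$. The curve $y^\delta$ is Lipschitz and takes values in $D$, and $\dot y^\delta(t)=(y(t+\delta)-y(t))/\delta$ for almost every $t$. By \eqref{weakeq}, the first $m$ components of $\dot y^\delta$ and $h^\delta$ agree. By \eqref{energy}, the last component of $\dot y^\delta$ is at most that of $h^\delta$, almost everywhere. Hence
\[
-2\max_D|\psi|\le\psi(y^\delta(T))-\psi(y^\delta(0))\le\int_0^T\nabla\psi(y^\delta)\cdot h^\delta\rd t.
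\]
As $\delta\to0$, we have $y^\delta\to y$ boundedly almost everywhere and $h^\delta\to h$ in $L^1(0,T)$. This gives \eqref{chain}.

Now let $\mu\in\Pvf(B)$ be the marginal of $\rho$. By \eqref{ell} and \eqref{energy}, $\int_0^1\|\bu(t)\|^2\rd t$ is bounded on $\cU(B)$. Integrating in $\rho$ shows that $\mu$ has finite mean enstrophy. Integrating \eqref{chain} in $\rho$ gives $T\int\cL\Psi\rd\mu\ge-2\max_D|\psi|$, and we let $T\to\infty$.
\end{proof}

\subsection{Superposition principle}

In the next theorem, the rate of change of the energy is an unknown function $g$. This freedom will absorb the enstrophy lost in weak limits.

\begin{theorem}\label{thmsuper}
Let $\mu$ be a Borel probability measure carried by $B$ with finite mean enstrophy, and let $g\in L^1(\mu)$ satisfy $g\le-2\ell$. Suppose that
\begin{equation}\label{superhyp}
\int\Big\{\sum_{j=1}^m\partial_j\psi(\pi_m(\bu))F_j(\bu)+\partial_e\psi(\pi_m(\bu))g(\bu)\Big\}\rd\mu(\bu)\ge0
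\end{equation}
for every $m$ and every polynomial $\psi$ such that $\partial_e\psi$ is a sum of squares. Then $g=-2\ell$ $\mu$-almost everywhere, and $\mu\in\Pvf(B)$.
\end{theorem}

\begin{proof}
\textbf{Step 1 (enlarge the class of test functions):} We claim that \eqref{superhyp} holds for all $\psi\in C^1(\RR^{m+1})$ with $\partial_e\psi\ge0$. Its left hand side is continuous under uniform convergence of $\nabla\psi$ on $\pi_m(B)$. After mollifying $\psi$ and adding a small multiple of $e$, we may therefore assume that $\psi$ is smooth and $\partial_e\psi>0$.

Take a cube centered at the origin that contains $\pi_m(B)$. Choose polynomials $p_n(a)$ and $s_n(a,e)$ converging, in $C^1$ of the cube, to $\psi(a,0)$ and $(\partial_e\psi)^{1/2}$. The polynomials $p_n(a)+\int_0^es_n(a,\tau)^2\rd\tau$ are allowed in \eqref{superhyp} and converge to $\psi$ in $C^1$ of the cube. This proves the claim.

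\textbf{Step 2 (construct a smooth stationary flow):} Fix $m$. Let $X$ be a random element with law $\mu$, let $Z$ be an independent standard Gaussian vector in $\RR^{m+1}$, and set $Y^m=\pi_m(X)+Z/m$. With $\gamma$ the density of $Z/m$ and $h=(F_1,\dots,F_m,g)$, define
\[
p(y)=\int\gamma(y-\pi_m(\bu))\rd\mu(\bu),\qquad J(y)=\int\gamma(y-\pi_m(\bu))\,h(\bu)\rd\mu(\bu).
\]
Both are Schwartz functions, since $\pi_m(B)$ is bounded and $h\in L^1(\mu)$. The function $p$ is positive and is the density of $Y^m$. Writing $J/p=(F_1^m,\dots,F_m^m,g^m)$, we have
\begin{equation}\label{condexp}
F_j^m(Y^m)=\EE[F_j(X)\mid Y^m],\qquad g^m(Y^m)=\EE[g(X)\mid Y^m].
\end{equation}

Let $\psi$ be smooth, with bounded gradient and $\partial_e\psi\ge0$. Step 1 applies to each translate of $\psi$, so conditioning on $Z$ gives
\begin{equation}\label{divineq}
-\int\psi\,\dv J\rd y=\EE[\nabla\psi(Y^m)\cdot h(X)]\ge0.
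\end{equation}
Taking $\psi=\pm\theta(a)$ with $\theta\in C_c^\infty(\RR^m)$ shows that $\int_\RR\dv J(a,e)\rd e=0$ for all $a$. Consequently,
\[
\kappa(a,e)=\int_{-\infty}^e\dv J(a,\tau)\rd\tau
\]
is a Schwartz function. Next take $\psi(a,e)=-\int_e^\infty\beta(a,\tau)\rd\tau$ with $0\le\beta\in C_c^\infty(\RR^{m+1})$. Then \eqref{divineq} reads $\int\beta\kappa\rd y\ge0$, so $\kappa\ge0$.

The smooth field $v=(J-(0,\dots,0,\kappa))/p$ satisfies $\dv(pv)=0$ and $\int|v|p\rd y<\infty$. By Theorem \ref{thmflow}, its trajectory $y^m(t)$ starting from $Y^m$ is a stationary process. It satisfies
\begin{equation}\label{ode}
\dot y^m_j=F_j^m(y^m)\quad(j\le m),\qquad\dot y^m_{m+1}\le g^m(y^m).
\end{equation}

\textbf{Step 3 (compactness):} Let $\rho_m$ be the law of $a^m=(y_1^m,\dots,y_m^m,0,0,\dots)$ on the Polish space $C([0,\infty);\RR^\NN)$. By \eqref{Fbound}, $F_j\in L^{4/3}(\mu)$. By \eqref{condexp} and Jensen's inequality,
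\[
\EE\int_0^T|\dot a_j^m|^{4/3}\rd t\le T\int|F_j|^{4/3}\rd\mu.
\]
Also, $\EE|a_j^m(0)|^2$ is bounded in $m$. Since $W^{1,4/3}(0,T)$ embeds compactly in $C([0,T])$, the laws of each coordinate form a tight family, and hence so do the $\rho_m$. Let $\rho$ be the weak limit of a subsequence. It is translation invariant.

The map $\bu\mapsto(u_j)_j$ identifies $B_{\mathrm w}$ with a compact subset of $\RR^\NN$. Each coordinate of $a^m(0)$ converges in $L^2$ to the corresponding coordinate of $X$, so every time marginal of $\rho$ is $\mu$. Thus $\rho$-almost every path lies in $B$ at all rational times and, by continuity, at all times. We therefore regard $\rho$ as a measure on $C([0,\infty);B_{\mathrm w})$. By Fubini's theorem, almost every path satisfies $\bu\in L^2_{\mathrm{loc}}([0,\infty);V)$ and $g(\bu)\in L^1_{\mathrm{loc}}([0,\infty))$.

\textbf{Step 4 (pass to the limit):} Fix $0\le s<t$, $j,k\in\NN$, and $\delta>0$. Choose bounded Lipschitz functions $\tilde F_j$ and $\tilde g$ of finitely many coordinates that are within $\delta$ of $F_j$ and $g$ in $L^1(\mu)$. Since $\tilde g(a^m(0))$ is a function of $Y^m$, \eqref{condexp} gives
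\[
\EE|g^m(Y^m)-\tilde g(a^m(0))|\le\EE|g(X)-\tilde g(a^m(0))|\le\delta+o(1)
\]
as $m\to\infty$, and likewise for $F_j$. Moreover,
\[
\EE\Big|Y^m_{m+1}-\sum_{i\le k}a_i^m(0)^2\Big|\longrightarrow\int|Q_k\bu|^2\rd\mu=:\omega_k.
\]
By stationarity, these estimates hold at every time. Integrating \eqref{ode}, we obtain
\begin{gather*}
\int\Big|a_j(t)-a_j(s)-\int_s^t\tilde F_j(a)\rd\tau\Big|\rd\rho_m\le(t-s)\delta+o(1),\\
\int\Big(\sum_{i\le k}a_i(t)^2-\sum_{i\le k}a_i(s)^2-\int_s^t\tilde g(a)\rd\tau\Big)^+\rd\rho_m\le2\omega_k+(t-s)\delta+o(1).
\end{gather*}
The integrands are nonnegative and continuous on the path space, so both bounds pass to $\rho$. Under $\rho$, replacing $\tilde F_j$ by $F_j$, or $\tilde g$ by $g$, costs at most $(t-s)\delta$. Let $\delta\to0$ and then $k\to\infty$. We find that, for fixed $s<t$ and $\rho$-almost surely, $u_j(t)-u_j(s)=\int_s^tF_j(\bu)\rd\tau$ and
\begin{equation}\label{genergy}
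|\bu(t)|^2\le|\bu(s)|^2+\int_s^tg(\bu(\tau))\rd\tau.
\end{equation}

Using all $j$, rational times, and continuity, we get \eqref{weakeq} almost surely. For fixed $s$, \eqref{genergy} holds almost surely for all rational $t>s$, and then for all $t\ge s$ by weak lower semicontinuity of the norm. By Fubini's theorem, almost every path satisfies \eqref{genergy} for $s=0$ and almost every $s>0$, for all $t\ge s$.

\textbf{Step 5 (identify $g$):} Fix such a path. For almost every $s$, we have $\bu(s)\in V$, inequality \eqref{genergy} holds from $s$, and $s$ is a Lebesgue point both of $g(\bu)$ and of $\bF(\bu)\in L^1_{\mathrm{loc}}([0,\infty);V')$. For such $s$ and $t>s$, the convexity of $|\cdot|^2$ and \eqref{weakeq} give
\[
\int_s^tg(\bu)\rd\tau\ge|\bu(t)|^2-|\bu(s)|^2\ge2(\bu(t)-\bu(s),\bu(s))=2\int_s^t\dual{\bF(\bu(\tau)),\bu(s)}\rd\tau.
\]
Dividing by $t-s$ and letting $t\downarrow s$ yields
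\[
g(\bu(s))\ge2\dual{\bF(\bu(s)),\bu(s)}=-2\ell(\bu(s)).
\]
Since the marginals of $\rho$ equal $\mu$, it follows that $g\ge-2\ell$ $\mu$-almost everywhere. The opposite inequality is a hypothesis. So \eqref{genergy} is \eqref{energy}, the measure $\rho$ is carried by $\cU(B)$, and $\mu\in\Pvf(B)$.
\end{proof}

\begin{corollary}\label{corchar}
A Borel probability measure $\mu$ carried by $B$ belongs to $\Pvf(B)$ if, and only if, it has finite mean enstrophy and $\int\cL\Psi\rd\mu\ge0$ for all $\Psi\in\cT$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lemchain} with the case $g=-2\ell$ of Theorem \ref{thmsuper}.
\end{proof}

\subsection{Duality in an extended phase space}

Consider
\[
K=\{(\bu,z)\in(B\cap V)\times\RR;\ \|\bu\|^2\le z\}.
\]
This is a closed subset of $H\times\RR$, where $H$ has its norm topology, and the sets $K\cap\{z\le R\}$ are compact. If $(\bu_n,z_n)\to(\bu,z)$ in $K$, then $\bu_n\to\bu$ weakly in $V$ and strongly in $L^4$. Therefore, for $\Psi\in\cT$, the function
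\[
\hat\cL\Psi(\bu,z)=\sum_{j=1}^m\partial_j\psi\,\dual{\bF(\bu),\bv_j}-2\,\partial_e\psi\,\big(\nu z-\dual{\bff,\bu}\big)
\]
is continuous on $K$. Since $\partial_e\psi\ge0$, we have $\hat\cL\Psi(\bu,z)\le\cL\Psi(\bu)$, with equality when $z=\|\bu\|^2$. By \eqref{Fbound}, we also have $\hat\cL\Psi\le C(1+z^{3/4})$ and $|\hat\cL\Psi|\le C(1+z)$.

For admissible $\phi$, let $\bar\phi(\bu,z)$ be the supremum of $\limsup_n\phi(\bu_n)$ over all sequences in $B\cap V$ with $\bu_n\to\bu$ in $H$ and $\|\bu_n\|^2\to z$. This is the upper semicontinuous envelope, on $K$, of the function equal to $\phi(\bu)$ if $z=\|\bu\|^2$ and to $-\infty$ otherwise. It satisfies $\bar\phi\le C_\varepsilon+\varepsilon z$. When $z=\|\bu\|^2$, such sequences converge in the norm of $V$, so
\begin{equation}\label{envelope}
\bar\phi(\bu,\|\bu\|^2)=\phi(\bu).
\end{equation}

\begin{proposition}\label{propdual}
Let $\phi$ be admissible, and let $\cC\subset\cT$ be a convex cone containing $\Psi_0(\bu)=|\bu|^2$. Then $M_\cC(\phi)<\infty$. If $M_\cC(\phi)>-\infty$, there is a Borel probability measure $\eta$ on $K$ such that
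\[
\int z\rd\eta<\infty,\qquad\int\bar\phi\rd\eta\ge M_\cC(\phi),\qquad\int\hat\cL\Psi\rd\eta\ge0\quad\text{for all }\Psi\in\cC.
\]
\end{proposition}

\begin{proof}
By \eqref{ell} and \eqref{growth}, $\phi+\cL\Psi_0=\phi-2\ell$ is bounded above. Hence $M=M_\cC(\phi)<\infty$. Assume that $M$ is finite.

\textbf{Step 1 (finitely many constraints):} Let $\Psi_1,\dots,\Psi_N\in\cC$ and $0<\delta\le1$. We claim that some finitely supported probability measure $\mu$ on $B\cap V$ satisfies
\begin{equation}\label{finite}
\int\phi\rd\mu>M-\delta,\qquad\int\cL\Psi_i\rd\mu>-\delta\quad(0\le i\le N).
\end{equation}
Otherwise, the convex hull of the range of $(\phi-M,\cL\Psi_0,\dots,\cL\Psi_N)$ does not meet $(-\delta,\infty)^{N+2}$. Separating these two convex sets gives nonnegative numbers $\alpha,\alpha_0,\dots,\alpha_N$ with sum $1$ such that
\[
\alpha(\phi-M)+\cL\Psi\le-\delta\quad\text{on }B\cap V,\qquad\text{where }\Psi=\sum_i\alpha_i\Psi_i\in\cC.
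\]
If $\alpha>0$, the functional $\Psi/\alpha$ shows that $M\le M-\delta/\alpha$. If $\alpha=0$, the functionals $\Psi_0+t\Psi$, with $t\to\infty$, show that $M=-\infty$. Both are impossible, and the claim follows.

By \eqref{ell}, the constraint with $i=0$ gives $\int\|\bu\|^2\rd\mu\le R:=\nu^{-1}+\nu^{-2}\|\bff\|_{V'}^2$.

\textbf{Step 2 (compactness):} Let $\cM$ be the set of Borel probability measures on $K$ with $\int z\rd\eta\le R$. It is tight and closed under weak convergence, hence compact.

Suppose that $G$ is upper semicontinuous on $K$ and that $G-\varepsilon z$ is bounded above for every $\varepsilon>0$. If $\eta_n\to\eta$ in $\cM$, the Portmanteau theorem gives
\[
\limsup_n\int G\rd\eta_n\le\int(G-\varepsilon z)\rd\eta+\varepsilon R\le\int G\rd\eta+\varepsilon R.
\]
So $\eta\mapsto\int G\rd\eta$ is upper semicontinuous on $\cM$. This applies to $\bar\phi$ and to each $\hat\cL\Psi$. Thus the sets
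\[
\Big\{\eta\in\cM;\ \int\bar\phi\rd\eta\ge M-\delta,\ \int\hat\cL\Psi\rd\eta\ge-\delta\Big\},\qquad\Psi\in\cC,\ 0<\delta\le1,
\]
are closed. Any finitely many of them contain the image, under $\bu\mapsto(\bu,\|\bu\|^2)$, of a measure satisfying \eqref{finite}. By compactness, they all have a common point $\eta$.
\end{proof}

\section{Main results}\label{secmain}

\subsection{The minimax formula for time averages}

\begin{theorem}\label{thmmain}
Let $\Omega\subset\RR^3$ be a bounded domain, $\bff\in V'$, $B\subset H$ weakly compact, and $\phi$ admissible. Then
\begin{multline}\label{main}
\sup_{\bu\in\cU(B)}\limsup_{T\to\infty}\frac1T\int_0^T\phi(\bu(t))\rd t=\lim_{T\to\infty}\sup_{\bu\in\cU(B)}\frac1T\int_0^T\phi(\bu(t))\rd t\\
=\sup_{\mu\in\Pvf(B)}\int\phi\rd\mu=\inf_{\Psi\in\cT}\ \sup_{\bu\in B\cap V}\{\phi(\bu)+\dual{\bF(\bu),\bD\Psi(\bu)}\}.
\end{multline}
The infimum is unchanged if $\cT$ is replaced by $\Tpol$. Unless the common value is $-\infty$, it is attained by some $\mu\in\Pvf(B)$ and by some $\bu\in\cU(B)$ whose time averages converge.
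\end{theorem}

\begin{proof}
\textbf{Step 1 (upper bounds):} Let $\Psi\in\cT$ and $C=\sup_{B\cap V}(\phi+\cL\Psi)$. By Lemma \ref{lemchain},
\[
\frac1T\int_0^T\phi(\bu(t))\rd t\le C+\frac2T\max_D|\psi|,\qquad\int\phi\rd\mu\le C,
\]
for all $\bu\in\cU(B)$ and $\mu\in\Pvf(B)$. Hence the first three quantities in \eqref{main}, with $\limsup$ in place of $\lim$ in the second, are at most $M_\cT(\phi)$. In turn, $M_\cT(\phi)\le M:=M_{\Tpol}(\phi)$. If $M=-\infty$, the proof is complete, so we assume that $M$ is finite.

\textbf{Step 2 (duality):} Let $\eta$ be given by Proposition \ref{propdual} with $\cC=\Tpol$. Let $\mu$ be its first marginal, and let $\zeta(\bu)\ge\|\bu\|^2$ be the conditional expectation of $z$ given $\bu$. Then $\mu$ has finite mean enstrophy, and
\[
g(\bu)=-2\nu\zeta(\bu)+2\dual{\bff,\bu}
\]
belongs to $L^1(\mu)$ and satisfies $g\le-2\ell$. Since $\hat\cL\Psi$ is affine in $z$, the inequalities $\int\hat\cL\Psi\rd\eta\ge0$, for $\Psi\in\Tpol$, are exactly \eqref{superhyp}.

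\textbf{Step 3 (superposition):} By Theorem \ref{thmsuper}, $\mu\in\Pvf(B)$ and $\zeta(\bu)=\|\bu\|^2$ almost everywhere. The nonnegative function $z-\|\bu\|^2$ then has zero integral, so it vanishes $\eta$-almost everywhere. By \eqref{envelope},
\[
\int\phi\rd\mu=\int\bar\phi\rd\eta\ge M.
\]
Together with Step 1, this gives $\int\phi\rd\mu=M_\cT(\phi)=M$. In particular, $\phi\in L^1(\mu)$.

\textbf{Step 4 (ergodic theorem):} Let $\rho$ be an invariant measure carried by $\cU(B)$ with marginal $\mu$. Apply Theorem \ref{thmbirkhoff} to the translations and to $\Phi(\bu)=\phi(\bu(0))$. The time averages of $\phi$ converge almost surely to a function $\Phi^*$ with mean $M$. By Step 1, $\Phi^*\le M$. Hence $\Phi^*=M$ almost surely. Any path with $\Phi^*=M$ attains the first supremum in \eqref{main}, and it shows that the limit in the second expression exists and equals $M$.
\end{proof}

If $B$ is positively invariant, then $\cU(B)$ is the set of all Leray-Hopf solutions starting in $B$. If $B=B_H(r)$ with $r\ge r_0$, the value \eqref{main} is finite, since $B$ contains a steady solution. For $r>r_0$, every Leray-Hopf solution has a time translate in $\cU(B_H(r))$. Thus, for $\phi$ admissible on every ball, \eqref{main} is the maximal long-time average among \emph{all} Leray-Hopf solutions.

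\subsection{A one-point formula for Foias-Prodi solutions}

The duality argument also applies directly to the quantity in \eqref{bmr}.

\begin{theorem}\label{thmfp}
Let $\phi:B\cap V\to\RR$ satisfy \eqref{growth} and be sequentially upper semicontinuous for the weak topology of $V$. Then
\[
\sup_{\mu\in\Pfp(B)}\int\phi\rd\mu=\inf_{\Psi_0,\chi}\ \sup_{\bu\in B\cap V}\big\{\phi(\bu)+\cL\Psi_0(\bu)-2\chi'(|\bu|^2)\ell(\bu)\big\},
\]
where $\Psi_0\in\Tcyl$ and $\chi\in C^1(\RR)$ is nondecreasing. The supremum over $\mu$ is attained unless it is $-\infty$.
\end{theorem}

\begin{proof}
The right hand side is $M_{\Tfp}(\phi)$, and it bounds the left hand side by \eqref{fpineq}. If it is finite, take $\eta$ from Proposition \ref{propdual} with $\cC=\Tfp$, and let $\mu$ be its first marginal. Then $\mu$ has finite mean enstrophy, and $\int\cL\Psi\rd\mu\ge\int\hat\cL\Psi\rd\eta\ge0$ for all $\Psi\in\Tfp$. So $\mu\in\Pfp(B)$. Weak upper semicontinuity gives $\bar\phi(\bu,z)\le\phi(\bu)$ on $K$, whence $\int\phi\rd\mu\ge M_{\Tfp}(\phi)$.
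\end{proof}

\subsection{Quadratic growth and the energy dissipation rate}

For $\mu\in\Pvf(B)$, define the mean \textbf{anomalous dissipation}
\[
\cD(\mu)=\int\dual{\bff,\bu}\rd\mu-\nu\int\|\bu\|^2\rd\mu\ge0.
\]
It is the mean rate of energy loss in \eqref{energy} that is not accounted for by viscosity.

\begin{theorem}\label{thmquad}
Let $\alpha\ge0$, and suppose that $\phi-\alpha\nu\|\cdot\|^2$ is admissible. Then
\begin{equation}\label{quad}
\sup_{\mu\in\Pvf(B)}\int\phi\rd\mu\le M_\cT(\phi)\le\sup_{\mu\in\Pvf(B)}\Big\{\int\phi\rd\mu+\alpha\cD(\mu)\Big\}.
\end{equation}
The second inequality is an equality if $B=B_H(r)$ with $r>0$ and $\phi(\bu)/\|\bu\|^2\to\alpha\nu$ as $\|\bu\|\to\infty$ in $B\cap V$. In particular, for $B=B_H(r)$ with $r>r_0$,
\begin{equation}\label{dissipation}
\begin{aligned}
M_\cT(\nu\|\cdot\|^2)&=\max_{\mu\in\Pvf(B)}\Big\{\nu\int\|\bu\|^2\rd\mu+\cD(\mu)\Big\}\\
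&=\max_{\bu\in\cU(B)}\limsup_{T\to\infty}\frac1T\int_0^T\dual{\bff,\bu(t)}\rd t.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
The first inequality follows from Lemma \ref{lemchain}. The function $\phi_0=\phi-\alpha\ell$ is admissible, and $\int\phi_0\rd\mu=\int\phi\rd\mu+\alpha\cD(\mu)$. Moreover,
\begin{equation}\label{shift}
\phi+\cL\big(\Psi+\tfrac\alpha2|\cdot|^2\big)=\phi_0+\cL\Psi.
\end{equation}
Hence $M_\cT(\phi)\le M_\cT(\phi_0)$, and Theorem \ref{thmmain} applied to $\phi_0$ gives the second inequality.

For the case of equality, let $\Psi=\psi\circ\pi\in\cT$ satisfy $\phi+\cL\Psi\le C$ on $B\cap V$. Take $\bu\in V$ and $t>0$ with $|\bu|^2+t^2<r^2$, and put $\bu_n=\bu+t\bw_n$. Then $\bu_n\in B$ for large $n$, $\|\bu_n\|\to\infty$, and $\pi(\bu_n)\to y:=\pi(\bu)+(0,\dots,0,t^2)$. Divide the inequality at $\bu_n$ by $\|\bu_n\|^2$ and use \eqref{Fbound} and \eqref{defL}. In the limit, $\alpha\nu-2\nu\,\partial_e\psi(y)\le0$. Letting $t\to0$ and using density, we find that $\partial_e\psi\ge\alpha/2$ on the closure of $\pi(B)$.

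The set $\pi(B)$ is convex. Indeed, let $\bar\bu=\theta\bu+(1-\theta)\bu'$ with $\bu,\bu'\in B$ and $\theta\in[0,1]$. Adding to $\bar\bu$ a vector orthogonal to $\bar\bu,\bv_1,\dots,\bv_m$, we can raise its squared norm to $\theta|\bu|^2+(1-\theta)|\bu'|^2$ without changing the other components of $\pi$.

Thus Lemma \ref{lemchain} applies to $\Psi'=\Psi-\frac\alpha2|\cdot|^2$. By \eqref{shift}, $\phi_0+\cL\Psi'\le C$, and so $\int\phi_0\rd\mu\le C$ for all $\mu\in\Pvf(B)$. This proves the equality. Finally, \eqref{dissipation} is the case $\alpha=1$, $\phi_0=\dual{\bff,\cdot}$, combined with Theorem \ref{thmmain}.
\end{proof}

On an absorbing ball, this determines the minimax value of every power $\|\bu\|^p$, $p>0$. For $p<2$, it is the maximal time average. For $p=2$, it is the maximal total dissipation divided by $\nu$. For $p>2$, it is infinite, because $|\cL\Psi|\le C(1+\|\bu\|^2)$. Also, if $\cD$ vanishes on $\Pvf(B)$, then the first inequality in \eqref{quad} is an equality for all upper semicontinuous observables of at most quadratic growth.

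\subsection{The energy variable is necessary}

\begin{proposition}\label{propcyl}
Let $B=B_H(r)$ with $r>r_0$, and let $\phi(\bu)=|\bu|^2$. Then
\[
M_{\Tcyl}(\phi)=r^2>r_0^2\ge\max_{\mu\in\Pfp(B)}\int\phi\rd\mu.
\]
\end{proposition}

\begin{proof}
The last inequality follows from $\int\ell\rd\mu\le0$, \eqref{ell}, and the Poincar\'e inequality. The choice $\Psi=0$ gives $M_{\Tcyl}(\phi)\le r^2$.

For the converse, let $\Psi\in\Tcyl$ be built on $\bv_1,\dots,\bv_m$. Let $\bU$ be a steady solution with $|\bU|\le r_0$, and put $\bw=\bD\Psi(\bU)\in V$.

There is a divergence-free $\bh\in C_c^\infty(\RR^3)^3$ with $\int\bh\otimes\bh=I/3$. To obtain one, note that for a radial bump function $\theta$, the field $(\partial_2\theta,-\partial_1\theta,0)$ gives a positive multiple of $\operatorname{diag}(1,1,0)$. Add three disjointly supported copies of this field with the axes permuted cyclically, and normalize.

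Let $\bh^1,\dots,\bh^{m+3}$ be translates of $\bh$ with disjoint supports. Let $x_0\in\Omega$ be a Lebesgue point of $\nabla\bw$, and set $\bh^i_\delta(x)=\delta^{-3/2}\bh^i((x-x_0)/\delta)$. For small $\delta$, these fields lie in $V$ and are orthonormal in $H$. As $\delta\to0$,
\[
b(\bh^i_\delta,\bh^i_\delta,\bw)\to-\tfrac13\dv\bw(x_0)=0.
\]
Their span contains a field $\bv$, with $|\bv|^2=r^2-|\bU|^2$, that satisfies the $m+2$ linear conditions
\begin{gather*}
(\bv,\bv_1)=\dots=(\bv,\bv_m)=(\bv,\bU)=0,\\
\nu(\nabla\bv,\nabla\bw)+b(\bU,\bv,\bw)+b(\bv,\bU,\bw)=0.
\end{gather*}
Then $|\bU+\bv|=r$, $\bD\Psi(\bU+\bv)=\bw$, and $\cL\Psi(\bU+\bv)=-b(\bv,\bv,\bw)$. Since the supports are disjoint,
\[
|b(\bv,\bv,\bw)|\le r^2\max_i|b(\bh^i_\delta,\bh^i_\delta,\bw)|\to0.
\]
Hence $\sup_{B\cap V}(\phi+\cL\Psi)\ge r^2$.
\end{proof}

\subsection{Convergent sum-of-squares bounds}\label{secsos}

Suppose now that $\partial\Omega$ is smooth, so that $\gamma_j=\|\nabla\bw_j\|_{L^\infty}$ is finite. Let $B=B_H(r)$ with $r>r_0$, and let $\phi=\varphi\circ\pi_k$ for a polynomial $\varphi$.

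For $m\ge k$, we use variables $(x,q,\xi)\in\RR^m\times\RR\times\RR^m$. They stand for the first $m$ modes, the energy of the remaining modes, and the effect of the latter on the former. Identifying $x$ with $\sum_jx_j\bw_j$ makes $F_j(x)$ and $\ell(x)$ quadratic polynomials. Let $S_m$ be the compact set where the polynomials
\begin{equation}\label{constraints}
q,\qquad r^2-|x|^2-q,\qquad4r^2\gamma_j^2q-\xi_j^2\ \ (j\le m),\qquad R_m-|x|^2-q^2-|\xi|^2
\end{equation}
are nonnegative. Here $R_m=r^2+r^4+4r^4\sum_{j\le m}\gamma_j^2$, so that the last constraint is redundant. Put
\[
\varepsilon_m=\frac1{2\nu}\sum_{j>m}\lambda_j^{-1}\dual{\bff,\bw_j}^2,
\]
which tends to zero because $\bff\in V'$. For a polynomial $\psi$ on $\RR^{m+1}$, define
\begin{multline*}
G_{m,\psi}(x,q,\xi)=\varphi(x_1,\dots,x_k,|x|^2+q)+\sum_{j=1}^m\partial_j\psi\,\big(F_j(x)+\xi_j\big)\\
-2\,\partial_e\psi\,\Big(\ell(x)+\frac\nu2\lambda_{m+1}q-\varepsilon_m\Big),
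\end{multline*}
with the derivatives of $\psi$ evaluated at $(x,|x|^2+q)$.

Let $C_{m,d}$ be the infimum of the numbers $C$ for which there are polynomials $\psi$ and $s_i$, of degree at most $d$, such that $\partial_e\psi$ and the $s_i$ are sums of squares and
\[
C-G_{m,\psi}=s_0+\sum_is_ip_i,
\]
where the $p_i$ are the polynomials \eqref{constraints}. Since $G_{m,\psi}$ is affine in $\psi$, this is a finite-dimensional semidefinite program. Its value is nonincreasing in $d$.

\begin{theorem}\label{thmsos}
Let $M$ be the maximal long-time average of $\phi$ among all Leray-Hopf solutions. Then $C_{m,d}\ge M$ for all $m\ge k$ and all $d$, and
\[
\lim_{m\to\infty}\lim_{d\to\infty}C_{m,d}=M.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1 (each program gives a bound):} Given $\bu\in B\cap V$, set $x=P_m\bu$, $q=|Q_m\bu|^2$, and $\xi_j=F_j(\bu)-F_j(x)$. Since $(\nabla Q_m\bu,\nabla\bw_j)=0$ for $j\le m$,
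\[
|\xi_j|=\Big|\int_\Omega(\bu\otimes\bu-x\otimes x):\nabla\bw_j\Big|\le2r\gamma_j\sqrt q.
\]
So $(x,q,\xi)\in S_m$. By Young's inequality,
\[
\ell(\bu)=\ell(x)+\nu\|Q_m\bu\|^2-\dual{\bff,Q_m\bu}\ge\ell(x)+\frac\nu2\lambda_{m+1}q-\varepsilon_m.
\]
If $(C,\psi)$ is feasible and $\Psi=\psi\circ\pi_m$, it follows that $\phi(\bu)+\cL\Psi(\bu)\le G_{m,\psi}(x,q,\xi)\le C$. Theorem \ref{thmmain} gives $C\ge M$.

\textbf{Step 2 (convergence):} Let $\varepsilon>0$. By Theorem \ref{thmmain}, there is $\Psi=\psi\circ\pi_n\in\Tpol$, with $n\ge k$, such that $\phi+\cL\Psi\le M+\varepsilon$ on $B\cap V$. Since $\ell$ is bounded below, we may add $\delta e$ to $\psi$, with $\delta>0$ small, so that $\partial_e\psi\ge\delta$ and $\phi+\cL\Psi\le M+2\varepsilon$.

For $m\ge n$, regard $\psi$ as a polynomial on $\RR^{m+1}$ independent of $x_{n+1},\dots,x_m$. Let $(x^m,q^m,\xi^m)$ maximize $G_{m,\psi}$ on $S_m$. On $S_m$, the quantities $\varphi$, $\nabla\psi$, $\varepsilon_m$, and, for $j\le n$, $F_j(x)$ and $\xi_j$ are bounded independently of $m$. The maximum is at least $G_{m,\psi}(0,0,0)$, which is bounded below independently of $m$. As $\partial_e\psi\ge\delta$, it follows that $\ell(x^m)+\frac\nu2\lambda_{m+1}q^m$ is bounded above. Since $\ell$ is bounded below, both terms are bounded.

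Hence $q^m\to0$, and therefore $\xi_j^m\to0$ for $j\le n$. Drop the nonpositive term $-\nu\,\partial_e\psi\,\lambda_{m+1}q^m$, and use the uniform continuity of $\varphi$ and $\nabla\psi$ on compact sets. We obtain
\[
\max_{S_m}G_{m,\psi}\le\phi(x^m)+\cL\Psi(x^m)+o(1)\le M+2\varepsilon+o(1).
\]
For every large $m$, the polynomial $M+3\varepsilon-G_{m,\psi}$ is thus strictly positive on $S_m$. By Theorem \ref{thmputinar}, $C_{m,d}\le M+3\varepsilon$ for all large $d$.
\end{proof}

\section{Concluding remarks and perspectives}\label{secconcl}

\subsection{Foias-Prodi and Vishik-Fursikov solutions}

By \eqref{fpineq} and Corollary \ref{corchar}, both notions are described by the same Liouville inequality. The first tests it with sums $\psi(a)+\chi(e)$, and the second with general functions $\psi(a,e)$. We do not know whether the two notions coincide; this is the stationary form of a question raised in \cite{FRT13}. Accordingly, we do not claim that \eqref{bmr} equals \eqref{intro}. If they differ, then \eqref{bmr} strictly overestimates the maximal time average.

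Steps 2--4 of the proof of Theorem \ref{thmsuper}, with the energy coordinate omitted, represent any Foias-Prodi solution by a stationary measure on solutions of \eqref{weakeq} in $L^\infty H\cap L^2_{\mathrm{loc}}V$. A gap between the two notions would therefore produce a solution in the energy class that violates the energy inequality. We know of no such solution.

\subsection{Viscous and anomalous dissipation}

The viscous part of the dissipation can be isolated by a limit, in the spirit of \cite[Section 6.8]{BMR}. By Theorem \ref{thmmain} and monotone convergence,
\[
\sup_{\mu\in\Pvf(B)}\nu\int\|\bu\|^2\rd\mu=\lim_{N\to\infty}M_\cT\big(\nu\min\{\|\cdot\|^2,N\}\big).
\]
We do not know whether this limit equals \eqref{dissipation}. It does if some maximizer of the mean power input has $\cD(\mu)=0$, and in particular if all Leray-Hopf solutions satisfy the energy equality.

\subsection{Rates}

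Theorem \ref{thmsos} shows that neither the truncation nor the sum-of-squares relaxation leaves a gap in the limit. Its proof rests on compactness and gives no rate. Estimating the number of modes and the degree needed for a given accuracy, in terms of the Grashof number, remains open.

\end{document}
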